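\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathcal S_n}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}

\begin{document}

\title[On the action of the descent algebra on characters]
{On the action of the descent algebra on the characters of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the action of the descent algebra of the symmetric group on the
irreducible characters. Its matrix entries are the Kronecker coefficients of
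two partitions and a ribbon. We give a positive rule for them, for arbitrary
partitions, whenever the rows of the ribbon are longer than an absolute
constant. The rule counts pairs of standard tableaux that pass a polynomial
time test. The same method gives the Schur expansions of the plethysms of
these ribbons with $h_2$ and $e_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Louis Solomon constructed the descent algebra of a finite Coxeter group in
order to lift the Mackey formula for products of characters to the group
algebra \cite{Solomon1976}. For the symmetric group $\Sn$, the quotient of the
descent algebra by its radical is the whole algebra of class functions. Much
is known about the radical, and the quiver is described in Franco Saliola's
article \cite{Saliola2008}. A basic question about the quotient remains: how
does a descent class act on an irreducible character? The answer is an array
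of nonnegative integers
\[
c(\lambda,\mu;\alpha)=\langle s_\lambda*s_\mu,\,r_\alpha\rangle ,
\]
where $*$ is the Kronecker product and $r_\alpha$ is a ribbon Schur function.
They are also the coefficients of $s_\lambda*s_\mu$ in the fundamental
quasisymmetric basis. Finding a positive rule for them is the descent algebra's
share of the Kronecker problem \cite[Problem 10]{Stanley2000}.

Adriano Garsia and Jeffrey Remmel treated permutation characters in place of
$r_\alpha$ \cite{GarsiaRemmel1985}, and Ira Gessel treated the product of two
ribbons \cite{Gessel1984}. For arbitrary $\lambda$ and $\mu$, Jonah Blasiak
found a rule when the ribbon is a hook \cite{Blasiak2017}; see also
\cite{Liu2017}. Ribbons with two rows are covered by the recent rule for
two-row shapes \cite{TwoRow2026}. In these results for arbitrary $\lambda$ and
$\mu$, the ribbon turns at most twice.

We prove that there is an absolute constant $K$ with the following property. If
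every part of $\alpha$ is at least $K$, then $c(\lambda,\mu;\alpha)$ counts an
explicit set of pairs of standard tableaux of shapes $\lambda$ and $\mu$
(Theorem \ref{t:Rule}). Membership in this set can be tested in time
polynomial in $n$. There is no condition on $\lambda$, on $\mu$, or on the
number of parts of $\alpha$. Thus the rule gives exponentially many
quasisymmetric coefficients of every Kronecker product.

This falls short of a full solution. Ribbons that have both short rows and
short columns are not covered, the constant $K=10^8$ is very large, and we do
not obtain the individual coefficients $g(\lambda,\mu,\nu)$.

The article is arranged as follows. Section \ref{s:Action} sets up the problem
and shows that it has no local solution. Section \ref{s:Words} collects the
facts about words and tableaux that we need. Section \ref{s:Codes} introduces
the code tableaux that appear in the rule. The rule is stated and proved in
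Section \ref{s:Rule}, and the code tableaux are constructed in Section
\ref{s:Construction}. Section \ref{s:Plethysm} carries the argument over to
plethysm, and Section \ref{s:Future} describes what is left open.

Two other very recent preprints on combinatorial interpretations of Kronecker
coefficients are \cite{AlmostAll2026}, which concerns almost all coefficients,
and \cite{Colored2026}. We use neither, and we have not been able to compare
their results with ours in detail.

\section{The Descent Algebra and the Character Ring}
\label{s:Action}

Our references for symmetric functions are \cite{Macdonald1995} and
\cite[Chapter 7]{Stanley1999}. The conjugate of a partition $\nu$ is denoted
by $\nu'$.

\subsection{Solomon's homomorphism}
Let $\alpha=(\alpha_1,\ldots,\alpha_k)$ be a composition of $n$, and let
$\Des(\alpha)\subseteq[n-1]$ be its set of proper partial sums. In
$\mathbb Q\Sn$, put
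\[
x_\alpha=\sum_{\Des(w)\subseteq\Des(\alpha)}w,\qquad
y_\alpha=\sum_{\Des(w)=\Des(\alpha)}w .
\]
Each of these two families is a basis of the \defn{descent algebra}. The linear
map that sends $x_\alpha$ to the permutation character on the cosets of the
Young subgroup of type $\alpha$ is an algebra homomorphism
\cite{Solomon1976}. It sends $y_\alpha$ to the character $\rho_\alpha$ of a
\defn{descent representation} \cite{Solomon1968}, whose Frobenius
characteristic is $r_\alpha$. Hence the matrix of $y_\alpha$ on the
irreducible characters has entries
$\langle\rho_\alpha\chi^\lambda,\chi^\mu\rangle=c(\lambda,\mu;\alpha)$. By
\cite{Gessel1984},
\[
s_\lambda*s_\mu=\sum_\alpha c(\lambda,\mu;\alpha)F_{\Des(\alpha)},
\]
where the $F$'s are the fundamental quasisymmetric functions.

\subsection{A generating function}
For an interval $I\subseteq[k]$, write $n_I=\sum_{i\in I}\alpha_i$. Then
$r_\alpha=\sum(-1)^{k-t}h_{n_{I_1}}\cdots h_{n_{I_t}}$, summed over the
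decompositions of $[k]$ into consecutive intervals $I_1,\ldots,I_t$. Evaluate
this at the products $x_iy_j$ of two sets of variables and apply the Cauchy
identity. The result is
\begin{equation}
\label{e:Signed}
\sum_{\lambda,\mu}c(\lambda,\mu;\alpha)s_\lambda(x)s_\mu(y)
=\sum_{I_1,\ldots,I_t}\ \prod_{j=1}^t
\Big((-1)^{|I_j|-1}\sum_{\nu\vdash n_{I_j}}s_\nu(x)s_\nu(y)\Big).
\end{equation}
Our task is to cancel the signs on the right.

\subsection{There is no local rule}
A standard skew tableau is a saturated chain in Young's lattice, and each of its
descents is read from two consecutive steps. One might hope for the same with
pairs of tableaux. Suppose that every pair of saturated chains of length two
has been declared an ascent or a descent. Then every pair $(S,T)$ of standard
skew tableaux of equal size acquires a descent set $\Des(S,T)$.

\begin{Proposition}
\label{p:NoLocalRule}
No such declaration satisfies $\sum_{S,T}F_{\Des(S,T)}=s_\theta*s_\tau$ for all
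skew shapes $\theta$ and $\tau$ of equal size, where $S$ and $T$ range over the
standard tableaux of shapes $\theta$ and $\tau$.
\end{Proposition}

\begin{proof}
Suppose one does. Then $\langle s_\theta,s_\tau\rangle$ pairs have no descent,
and $\langle s_\theta,\omega s_\tau\rangle$ pairs have no ascent. So a pair of
straight shapes carries a pair of tableaux without descents only if the shapes
are equal, and then it carries exactly one. Conjugating all shapes if
necessary, assume that this pair for $(2,1)$ passes through $(1,1)$. Let
$\lambda=(2,2,2)$. For $\nu\subseteq\lambda$ with $|\nu|\geq3$, the pair for
$\nu$ passes through $(2,1)$ or $(1,1,1)$, and hence through $(1,1)$.

Let $m_j$ count the pairs of shape $(\lambda,\lambda)$ with descent set
$\{j,\ldots,5\}$ in which both tableaux pass through $(1,1)$. Leaving position
$j$ unrestricted gives
\[
m_j+m_{j+1}=\sum_{\nu\vdash j,\ \nu\neq(2)}
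\langle s_{\lambda/\nu},\omega s_{\lambda/\nu}\rangle .
\]
For $j=2,3,4$ the right side is $0,1,0$. Thus $m_3=m_4=0$ and $m_3+m_4=1$, a
contradiction.
\end{proof}

\section{Words and Tableaux}
\label{s:Words}

\subsection{Recording tableaux}
We use the Robinson--Schensted correspondence $u\mapsto(P(u),Q(u))$ on words in
the positive integers \cite{Fulton1997}. A \defn{Knuth class} is a fibre of
$P$, and concatenation of words induces a product on Knuth classes. A Knuth
class of shape $\nu$ contains exactly one word with any given recording
tableau of shape $\nu$. So for each standard tableau $S$ of shape $\nu$,
\begin{equation}
\label{e:Coplactic}
\sum_{Q(u)=S}x^u=s_\nu(x),\qquad\text{where }x^u=x_{u_1}x_{u_2}\cdots.
\end{equation}

For an interval $B$ of entries of $S$, let $S|_B$ be the rectification of the
skew tableau formed by these entries, renumbered from $1$. If $u|_B$ is the
factor of $u$ in the positions $B$, then
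\begin{equation}
\label{e:Restriction}
Q(u|_B)=Q(u)|_B .
\end{equation}

Let $U_\kappa$ be the standard tableau of shape $\kappa$ that is filled row by
row, and let $U^*_\kappa$ be the one filled column by column. Call $\kappa$ a
\defn{line} if it is a single row or a single column. If $\kappa$ is not a
line, then $U_\kappa\neq U^*_\kappa$.

\subsection{Monotone subsequences}
Let $\inc(u)$ be the greatest length of a weakly increasing subsequence of $u$,
and let $\dec(u)$ be that of a strictly decreasing subsequence. By Schensted's
theorem these are the lengths of the first row and first column of $P(u)$. For
$f\in\{\inc,\dec\}$, say that a word $w$ \defn{$f$-extends} $u$ if
$f(uw)=f(u)+|w|$. This depends only on the Knuth classes of $u$ and $w$, and it
forces $w$ to be monotone.

\begin{Lemma}
\label{l:Pieri}
Let $\nu$ be obtained from $\kappa$ by adding $m$ cells to the first row.
Multiplication is a bijection from the pairs $(u,w)$, where $u$ is a Knuth
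class of shape $\kappa$ and $w$ is a word of length $m$ that $\inc$-extends
$u$, onto the Knuth classes of shape $\nu$. The same holds for the first column
and $\dec$.
\end{Lemma}

\begin{proof}
The condition on $w$ says that inserting its letters into $P(u)$ creates the
cells of $\nu/\kappa$ in order. Reverse bumping from these cells gives the
inverse.
\end{proof}

\begin{Lemma}
\label{l:Memory}
Let $f\in\{\inc,\dec\}$. Suppose that $f(u'u'')=f(u')+f(u'')$ and
$f(u'')>|u''|/2$. Then a word $f$-extends $u'u''$ if and only if it $f$-extends
$u''$.
\end{Lemma}

\begin{proof}
One direction follows from $f(u'u''w)\leq f(u')+f(u''w)$. For the other, call
the subsequences measured by $f$ chains, and suppose $w$ $f$-extends $u''$.
Then $u''$ has a longest chain $E$ such that $Ew$ is a chain. A longest chain of
$u'u''$ has the form $C'C''$, where $C''$ is a longest chain of $u''$. Since
$f(u'')>|u''|/2$, the chains $C''$ and $E$ share a position. They have the same
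number of terms before it, since otherwise splicing them would give a longer
chain in $u''$. Follow $C'C''$ up to this position, then $E$, and then $w$. This
is a chain of length $f(u'u'')+|w|$.
\end{proof}

\subsection{Hives}
\label{ss:Hives}
Let $\eta,\kappa,\nu$ be partitions with at most $\ell$ parts, and let
$e_0,e_1,e_2$ be the unit vectors of $\mathbb N^3$. A \defn{hive} of type
$(\eta,\kappa;\nu)$ is an integer function $h$ on the triples in $\mathbb N^3$
with sum $\ell$ such that
\begin{equation}
\label{e:Rhombus}
h(m+2e_a)+h(m+e_b+e_c)\leq h(m+e_a+e_b)+h(m+e_a+e_c)
\end{equation}
whenever $\{a,b,c\}=\{0,1,2\}$ and $m\in\mathbb N^3$ has sum $\ell-2$, and such
that
\[
h(\ell-i,i,0)=\sum_{j\leq i}\eta_j,\quad
h(0,\ell-i,i)=|\eta|+\sum_{j\leq i}\kappa_j,\quad
h(\ell-i,0,i)=\sum_{j\leq i}\nu_j .
\]
An explicit linear map takes these hives bijectively to the
Littlewood--Richardson tableaux of shape $\nu/\eta$ and content $\kappa$
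\cite[Appendix]{Buch2000}. After standardizing, a hive therefore gives in
polynomial time a standard tableau of shape $\nu/\eta$ that rectifies to
$U_\kappa$. A sum of hives is a hive, and the types add.

The next lemma is the hive form of the overlay of honeycombs, which Allen
Knutson and Terence Tao used for the Parthasarathy--Ranga Rao--Varadarajan
components \cite{KnutsonTao1999}. Write $\sort(x)$ for the decreasing
rearrangement of a vector $x$.

\begin{Lemma}
\label{l:Overlay}
For $x,y\in\mathbb N^\ell$, a hive of type $(\sort(x),\sort(y);\sort(x+y))$ can
be computed in polynomial time.
\end{Lemma}

\begin{proof}
Colour each $j\in[\ell]$ with $0$, $1$ or $2$, and give it weight $0$, $x_j$ or
$x_j+y_j$ accordingly. Let $h(m)$ be the largest total weight of a colouring
that uses each colour $a$ exactly $m_a$ times. Dynamic programming computes $h$,
and its boundary values are the required ones.

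Take optimal colourings $\phi$ and $\psi$ for the two terms on the left of
\eqref{e:Rhombus}, and draw an edge $\phi(j)\to\psi(j)$ for each $j$. Outdegree
minus indegree is $2$ at $a$ and $-1$ at each of $b$ and $c$. So there is an
edge from $a$ to $b$ or to $c$. Exchanging $\phi(j)$ and $\psi(j)$ for this edge
gives colourings for the two terms on the right, with the same total weight.
\end{proof}

\section{Open Shapes and Code Tableaux}
\label{s:Codes}

Fix the constants
\[
M=17\cdot19,\qquad D=12M^2,\qquad K=10^8,
\]
and put $d(r)=(15r-14)D$. Note that $K>40D$. From now on
$\alpha=(\alpha_1,\ldots,\alpha_k)$ is a composition of $n$ whose parts are all
at least $K$.

\subsection{Open and irreducible shapes}
The \defn{defects} of a partition $\nu$ are $a(\nu)=|\nu|-\nu_1$ and
$b(\nu)=|\nu|-\nu'_1$. Let $I\subseteq[k]$ be an interval of length $r$, and let
$\nu\vdash n_I$. Relative to $I$, we say that $\nu$ is
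\begin{itemize}
\item \defn{row-open} if $a(\nu)\leq d(r)$;
\item \defn{column-open} if $b(\nu)\leq d(r)$;
\item \defn{closed} if it is neither row-open nor column-open;
\item \defn{irreducible} if $r=1$, or if both defects exceed $d(r-1)$.
\end{itemize}
Since $a(\nu)+b(\nu)\geq n_I-1>2d(r)$, no shape is both row-open and
column-open.

\subsection{Marks}
Let $\pi(\kappa)=\sum_j\binom{\kappa_j}2$. Put $p_i=17$ for odd $i$ and $p_i=19$
for even $i$. At position $i$, a partition $\kappa\vdash\alpha_i$ has the
\defn{mark} \emph{initial}, \emph{medial} or \emph{final} if the residue of
$\pi(\kappa)$ modulo $p_i$ lies in $[0,4]$, $[5,9]$ or $[10,14]$, respectively.
Otherwise it has no mark.

\subsection{Code tableaux}
An irreducible shape can be cut into parts whose marks show where the interval
begins and ends. The proof is postponed to Section \ref{s:Construction}.

\begin{Proposition}
\label{p:Codes}
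Let $I=[i+1,i+r]\subseteq[k]$ with $r\geq2$, and let $\nu\vdash n_I$ be
irreducible. One can compute, in time polynomial in $n$, partitions
$\kappa^l\vdash\alpha_{i+l}$, a chain
$\emptyset=\nu^0\subset\nu^1\subset\cdots\subset\nu^r=\nu$, and hives of types
$(\nu^{l-1},\kappa^l;\nu^l)$ for $l\in[r]$, with the following properties.
\begin{enumerate}
\item No $\kappa^l$ is a line.
\item At their respective positions, $\kappa^1$ is initial, $\kappa^r$ is final,
and the other $\kappa^l$ are medial.
\item If $\nu$ is closed, then so is $\kappa^r$. If $\nu$ is row-open, then so is
$\kappa^r$, and the first row of $\nu$ is as long as the first rows of
$\nu^{r-1}$ and $\kappa^r$ together. The same holds for columns.
\end{enumerate}
In (3), the shape $\nu$ is taken relative to $I$, and $\kappa^r$ relative to
$\{i+r\}$.
\end{Proposition}

By \S\ref{ss:Hives}, these hives give a standard tableau $C$ of shape $\nu$
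whose successive segments, of lengths $\alpha_{i+1},\ldots,\alpha_{i+r}$,
rectify to $U_{\kappa^1},\ldots,U_{\kappa^r}$. Take the word with insertion
tableau $U_\nu$ and recording tableau $C$. For each $l$, replace its $l$th
segment by the Knuth equivalent word with recording tableau $U^*_{\kappa^l}$.
The new recording tableau $C^*$ passes through the same shapes $\nu^l$, and its
segments rectify to the $U^*_{\kappa^l}$.

\begin{Definition}
The \defn{code tableau} $C(I,\nu)$ is $C$ if $|I|$ is even, and $C^*$ if $|I|$ is
odd.
\end{Definition}

\section{The Action of a Descent Class}
\label{s:Rule}

Cut $[n]$ into consecutive blocks of sizes $\alpha_1,\ldots,\alpha_k$. For a
standard tableau $S$ of size $n$ and an interval $I\subseteq[k]$, write $S_I$
for $S|_B$, where $B$ is the union of the blocks indexed by $I$. Abbreviate
$S_{\{i\}}$ to $S_i$.

Let $S$ and $T$ be standard tableaux of size $n$. An interval $I$ with
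$|I|\geq2$ is a \defn{code interval} of $(S,T)$ if $S_I=T_I=C(I,\nu)$ for some
irreducible $\nu$. An index $i<k$ is a \defn{join} if $S_i$ and $T_i$ have a
common shape $\kappa$ and one of the following holds.
\begin{itemize}
\item $\kappa$ is row-open, and $S_{[i,i+1]}$ and $T_{[i,i+1]}$ both have a first
row of length $\kappa_1+\alpha_{i+1}$.
\item $\kappa$ is column-open, and $S_{[i,i+1]}$ and $T_{[i,i+1]}$ both have a
first column of length $\kappa'_1+\alpha_{i+1}$.
\end{itemize}

\begin{Definition}
The pair $(S,T)$ is \defn{$\alpha$-admissible} if
\begin{enumerate}
\item[(A1)] for every $i$ that lies in no code interval, $S_i=T_i=U_\kappa$ for
some $\kappa$;
\item[(A2)] every code interval has odd length;
\item[(A3)] there is no join.
\end{enumerate}
\end{Definition}

\begin{Theorem}
\label{t:Rule}
Let $\alpha$ be a composition of $n$ whose parts are all at least $K$. For all
partitions $\lambda$ and $\mu$ of $n$, the coefficient $c(\lambda,\mu;\alpha)$ is
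the number of $\alpha$-admissible pairs of standard tableaux of shapes $\lambda$
and $\mu$. Given $\alpha$, $S$ and $T$, admissibility can be decided in time
polynomial in $n$.
\end{Theorem}

For example, let $\mu=(n)$. Every $T_I$ is a row, so there are no code
intervals. Condition (A1) says that $S$ has no descent inside a block, and (A3)
says that it has one between any two consecutive blocks. We recover the
classical rule $\Des(S)=\Des(\alpha)$.

\begin{proof}
The test requires $O(k^2)$ rectifications and code tableaux, so it runs in
polynomial time by Proposition \ref{p:Codes}. To prove the formula we cancel the
signs in \eqref{e:Signed} in two rounds.

A \defn{piece} on an interval $I$ is a pair $z=(u,v)$ of Knuth classes with a
common shape $\nu\vdash n_I$. Its weight is $x^uy^v$ and its sign is
$(-1)^{|I|-1}$. We call it open, closed or irreducible according to its shape.
The right side of \eqref{e:Signed} is the signed sum of the weights of all
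sequences of pieces whose intervals decompose $[k]$.

\medskip
\textbf{Factoring a piece.}
Let $z$ be a piece on $[i,j]$ and let $w$ be a piece on $\{j+1\}$. Say that $w$
\defn{continues} $z$ in either of two cases: $z$ is row-open and each component
of $w$ $\inc$-extends the corresponding component of $z$; or $z$ is column-open
and the same holds with $\dec$. The componentwise product $zw$ is then a piece on
$[i,j+1]$. The defect that makes $z$ open is unchanged. So $zw$ is not
irreducible, and it is open in the same sense as $z$.

Conversely, take a piece of shape $\nu$ on $[i,j+1]$ that is not irreducible, and
let $r$ be the length of this interval. Exactly one of its defects is at most
$d(r-1)$. Say it is $a(\nu)$; the other case is the same with columns. Then
\[
\nu_1-\alpha_{j+1}=n_{[i,j]}-a(\nu)\geq a(\nu)\geq\nu_2 .
\]
So deleting $\alpha_{j+1}$ cells from the first row leaves a partition, and this
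partition is row-open relative to $[i,j]$. By Lemma \ref{l:Pieri}, the piece
equals $zw$ for exactly one pair in which $w$ continues $z$.

If $w$ continues $z$, then the shape of $w$ is a line and is open in the same
sense as $zw$. By Lemma \ref{l:Memory}, a further piece continues $zw$ if and
only if it continues $w$. By induction, the pieces on an interval correspond
bijectively to the sequences $(z,w_1,\ldots,w_s)$, with $s\geq0$, that cover the
interval, in which $z$ is irreducible and each later term continues the term
just before it.

\medskip
\textbf{The first cancellation.}
Factor every piece in this way. A sequence of pieces becomes a sequence of
irreducible pieces, together with an arbitrary subset of the places at which a
term continues its predecessor. Each chosen place contributes a factor $-1$ to
the sign. The sum over these subsets vanishes unless there is no such place.

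Call a sequence of irreducible pieces \defn{stable} if no term continues its
predecessor. We have shown that \eqref{e:Signed} is the signed sum of the weights
of the stable sequences.

\medskip
\textbf{From pieces to words.}
Represent an irreducible piece of shape $\nu$ on $I$ by the two words in its Knuth
classes whose recording tableau is $U_\nu$ if $|I|=1$, and $C(I,\nu)$ if
$|I|\geq2$. Concatenation turns a sequence of irreducible pieces into a pair of
words $(u,v)$ of length $n$. Let $S=Q(u)$ and $T=Q(v)$, and let $\mathcal C$ be
the set of intervals of length at least two in the sequence. By
\eqref{e:Restriction}, this is a bijection onto the triples $(u,v,\mathcal C)$
such that
\begin{enumerate}
\item[($\star$)] $\mathcal C$ is a set of disjoint code intervals of $(S,T)$, and
for every $i$ outside them, $S_i=T_i=U_\kappa$ for some $\kappa$.
\end{enumerate}

We claim that the sequence is stable if and only if $(S,T)$ has no join. Fix
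$i<k$. Suppose first that $i+1$ lies in a member of $\mathcal C$. Then $\{i+1\}$
is not the interval of a term of the sequence. Also, the shape of $S_{i+1}$ is not
a line, by Proposition \ref{p:Codes}(1), so $i$ is not a join.

Suppose instead that $\{i+1\}$ carries a term $w$, and let $z$ be the preceding
term. If $z$ lies on $\{i\}$, then $w$ continues $z$ exactly when $i$ is a join,
by definition. If $z$ lies on a longer interval, then Proposition
\ref{p:Codes}(3) shows that $z$ and its last segment are both closed, or are both
open in the same sense. In the open case it also supplies the hypotheses of Lemma
\ref{l:Memory}, because $D<K/2$. So $w$ continues $z$ if and only if it continues
the last segment of $z$, that is, if and only if $i$ is a join. This proves the
claim.

\medskip
\textbf{The second cancellation.}
Fix $(u,v)$. Along a code interval, the marks of the shapes of the $S_i$ read
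initial, medial, \ldots, medial, final. Two such intervals that meet must
coincide. So distinct code intervals are disjoint.

If (A1) or (A3) fails, then no stable sequence gives $(u,v)$. Suppose both hold.
On a code interval of odd length, each $S_i$ has the form $U^*_\kappa\neq
U_\kappa$. So ($\star$) forces this interval to belong to $\mathcal C$. On a code
interval of even length, each $S_i=T_i$ has the form $U_\kappa$. So this interval
may be included or omitted freely, and including it changes the sign. The signed
number of stable sequences that give $(u,v)$ is therefore $1$ if (A2) holds, and
$0$ if it does not.

Thus \eqref{e:Signed} is the sum of $x^uy^v$ over the pairs of words for which
$(Q(u),Q(v))$ is $\alpha$-admissible. By \eqref{e:Coplactic}, each admissible pair
of shapes $\lambda$ and $\mu$ contributes $s_\lambda(x)s_\mu(y)$. Comparing
coefficients finishes the proof.
\end{proof}

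Since $\omega$ transposes a ribbon and
$\omega(s_\lambda*s_\mu)=s_\lambda*s_{\mu'}$, the theorem also covers ribbons with
long columns. Skew shapes reduce to straight shapes by the Littlewood--Richardson
rule. This gives the following statement, with the input written in unary.

\begin{Corollary}
The function $\langle s_\theta*s_\tau,r_\alpha\rangle$ belongs to $\#\mathsf P$
when $\theta$ and $\tau$ range over all skew shapes, and $\alpha$ ranges over the
ribbons whose rows, or whose columns, all have length at least $K$.
\end{Corollary}

\begin{Remark}
Both cancellations are in the manner of the cluster method of Ian Goulden and
David Jackson \cite{GouldenJackson1979}. The use of marks to keep encoded segments
from overlapping is familiar from symbolic dynamics \cite{Krieger1982}. That long
rows should help is suggested by the theorem that high Veronese subrings have
quadratic initial ideals \cite{ERT1994}. There the threshold depends on the ring.
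Here it is independent of the number of variables $x_i$ and $y_j$.
\end{Remark}

\section{Construction of the Code Tableaux}
\label{s:Construction}

We now prove Proposition \ref{p:Codes}. We share the cells of $\nu$ among $r$
sets, and then trade a few cells between consecutive sets to correct their marks.
Whenever a choice is needed, we take the first available cells in row order.

\subsection{Shapes from sets of cells}
If $\nu$ is column-open, put $\epsilon=1$ and call the cells outside the first
column \defn{counted}. Otherwise put $\epsilon=0$ and count every cell. For a set
$X$ of cells, let $x_j$ be the number of counted cells of $X$ in row $j$, and let
$g$ be the number of uncounted cells of $X$. Define
\[
\kappa(X)=\sort(x)+(1^g).
\]
The whole diagram gives $\nu$. For disjoint $X$ and $Y$, apply Lemma
\ref{l:Overlay} to the counted and the uncounted cells separately, and add the two
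hives. This gives a hive of type $(\kappa(X),\kappa(Y);\kappa(X\cup Y))$. It
therefore suffices to divide the diagram into sets $X_l$ of sizes $\alpha_{i+l}$
such that (1)--(3) hold for
\[
\kappa^l=\kappa(X_l),\qquad \nu^l=\kappa(X_1\cup\cdots\cup X_l).
\]
Put $\pi(X)=\sum_j\binom{x_j+\epsilon}2$. Then $\pi(\kappa(X))=\pi(X)$ if
$\epsilon=0$. The same holds for $\epsilon=1$ if at least half of the cells of $X$
lie in the first column.

\subsection{Switches}
A counted cell is \defn{isolated} if it is the only counted cell in its row of
$\nu$. A \defn{domino} is a pair of counted cells in one row. A \defn{bundle} is a
set of $M$ cells of one of three kinds: counted cells of a single row (a
\emph{row bundle}), isolated cells, or uncounted cells.

A \defn{switch} is a set $Z$ of cells of one of the following forms.
\begin{enumerate}
\item[(a)] A row bundle, together with a second bundle that has no counted cell in
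that row.
\item[(b)] A bundle of isolated cells, together with a bundle of uncounted cells.
\item[(c)] One domino from each of $3M$ different rows.
\end{enumerate}
A switch has at most $6M$ cells. A \defn{division} of it is a decomposition
$Z=Z'\sqcup Z''$ into halves of equal size.

\begin{Lemma}
\label{l:Residues}
Let $p\in\{17,19\}$. A polynomial of degree one or two over $\mathbb F_p$ takes a
value in every set of five consecutive residues.
\end{Lemma}

\begin{proof}
A linear polynomial is surjective. The values missed by a quadratic form a
translate of the nonzero squares or of the nonsquares. The nonzero squares are
$1,2,4,8,9,13,15,16$ modulo $17$, and $1,4,5,6,7,9,11,16,17$ modulo $19$. In
neither case do the squares or the nonsquares contain five consecutive residues.
\end{proof}

\begin{Lemma}
\label{l:Switch}
Let $Z$ be a switch, let $X'$ and $X''$ be sets of cells disjoint from $Z$, and let
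$\{p',p''\}=\{17,19\}$. Prescribe five consecutive residues modulo each prime. Then
$Z$ has a division such that $\pi(X'\cup Z')$ modulo $p'$ and $\pi(X''\cup Z'')$
modulo $p''$ are among the prescribed residues.
\end{Lemma}

\begin{proof}
We give divisions indexed by $0\leq s<M$ for which each of the two residues is a
polynomial in $s$ of degree one or two. Lemma \ref{l:Residues} and the Chinese
remainder theorem then provide a suitable $s$.

For forms (a) and (b), let $Z'$ consist of $s$ cells of the first bundle and $M-s$
cells of the second. On either side, a row bundle contributes to $\pi$ a quadratic
in $s$ with leading coefficient $\frac12$. Each isolated cell contributes
$\epsilon$, and uncounted cells contribute nothing. So in form (a) both polynomials
are quadratic, with leading coefficient $\frac12$ or $1$. In form (b) we have
$\epsilon=1$, and they are linear with slopes $1$ and $-1$.

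For form (c), begin by giving one cell of each domino to each side. Let $x'_j$ and
$x''_j$ be the resulting row counts of $X'\cup Z'$ and $X''\cup Z''$. The pair
$(x'_j\bmod p',\,x''_j\bmod p'')$ takes at most $M$ values. So among the $3M$ rows
there are $M$ disjoint pairs $(j,t)$ whose two rows have the same value. For one
such pair, move the cell of row $j$ from $Z''$ to $Z'$, and the cell of row $t$ from
$Z'$ to $Z''$. The two values of $\pi$ change by
\[
x'_j-x'_t+1\equiv1\pmod{p'}\qquad\text{and}\qquad
x''_t-x''_j+1\equiv1\pmod{p''}.
\]
Doing this for $s$ of the pairs adds $s$ to both residues.
\end{proof}

\subsection{Proof of Proposition \ref{p:Codes}}
We will choose disjoint switches $Z_1,\ldots,Z_{r-1}$ and give the halves $Z'_l$ and
$Z''_l$ to $X_l$ and $X_{l+1}$. We will share out the other cells so that the sizes
are right, and so that (1) and (3) hold for all divisions.

To find switches, cut a row with $c\geq2$ counted cells into $\lfloor c/2\rfloor$
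dominoes. This number is at least $c/3$ and at least $(c-1)/2$. Call these dominoes
and the isolated cells \defn{tiles}. A tile is \defn{free} if none of its cells has
been used. Each switch chosen below meets at most $3M$ tiles. By the pigeonhole
principle,
\begin{enumerate}
\item[($\dagger$)] any $3M^2$ disjoint dominoes contain a switch of form (c) or a row
bundle.
\end{enumerate}

\smallskip
\emph{Case 1. Suppose $\nu$ is closed.}
Speak of the defects of $\kappa(X)$ as the defects of $X$. Adding a cell raises each
of them by $0$ or $1$. Let $m\geq1$. A minimal set with $a\geq m$ has $a=m$, and its
largest row count is attained twice, so it has at most $2m$ cells. A minimal set with
$b\geq m$ has $b=m$ and meets no row exactly once, so it also has at most $2m$ cells.

Both defects of $\nu$ exceed $d(r)$. By deleting cells greedily, we can therefore find
a set $Y_r$ of at most $4D+4$ cells with both defects greater than $D$. From the
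remaining cells we can find disjoint sets $Y_1,\ldots,Y_{r-1}$, of at most four cells
each, with both defects positive. Give $Y_l$ to $X_l$. This secures (1) and (3).

Now choose the switches one at a time. The diagram has at least $b(\nu)/2$ dominoes,
and at least $a(\nu)/3$ tiles outside any given row. So at each stage the number of
free dominoes, and the number of free tiles outside any given row, are both at least
\[
\tfrac13d(r)-4D-4r-3M(r-2)=\tfrac43D-8+(r-2)(5D-3M-4)\geq4M^2 .
\]
By ($\dagger$) we find a switch of form (c) or a row bundle. In the latter case,
consider the free tiles outside the row of this bundle. They include $M$ isolated cells
or $3M^2$ dominoes. In either event we get a switch of form (a) or (c).

So far each $X_l$ has at most $4D+4+6M<K$ cells. Use the remaining cells to bring each
$X_l$ to size $\alpha_{i+l}$.

\smallskip
\emph{Case 2. Suppose $\nu$ is open.}
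Let $L$ be the first row if $\nu$ is row-open, and the first column if $\nu$ is
column-open. Let $m$ be the number of cells outside $L$. Since $\nu$ is irreducible,
\[
(r-1)D\leq d(r-1)<m\leq d(r)\leq16(r-1)D .
\]
There are at least $m/3>4M^2(r-1)$ tiles outside $L$. So at each stage at least $4M^2$
of them are free. These contain a bundle of isolated cells or, by ($\dagger$), a switch
of form (c) or a row bundle. A bundle is completed to a switch of form (a) or (b) by $M$
unused cells of $L$. These are available because $|L|\geq rK-d(r)>rM$.

At least $m-6M(r-1)\geq r$ cells outside $L$ lie in no switch. Give one of them to $X_r$,
and share the others as evenly as possible among $X_1,\ldots,X_{r-1}$. Then use the
remaining cells of $L$ to bring each $X_l$ to size $\alpha_{i+l}$.

For all divisions, the number of cells of $X_l$ outside $L$ is at least $1$ and at most
$16D+6M<K/2$. For $X_r$ it is at most $1+3M\leq D$. Hence the first row of $\kappa^l$, or
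its first column if $\nu$ is column-open, has length $|X_l\cap L|$. The same holds for
unions of the $X_l$. Properties (1) and (3) follow, and so does the equality
$\pi(\kappa^l)=\pi(X_l)$.

\smallskip
\textbf{Setting the marks.}
In both cases, start from any divisions. For $l=1,\ldots,r-1$ in turn, use Lemma
\ref{l:Switch} to divide $Z_l$ so that $\kappa^l$ and $\kappa^{l+1}$ have their required
marks. The lemma applies because consecutive positions use different primes. No later step
changes $X_l$, so (2) holds at the end. Every step takes time polynomial in $n$. \qed

\section{Plethysm with $h_2$ and $e_2$}
\label{s:Plethysm}

The Cauchy identity can be replaced by Littlewood's identity
$h_m[h_2]=\sum_{\nu\vdash m}s_{2\nu}$, where $2\nu=(2\nu_1,2\nu_2,\ldots)$
\cite[I.8, Example 6]{Macdonald1995}.

We adapt the definitions to a single standard tableau $S$ of size $2n$, with blocks of sizes
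$2\alpha_i$. A shape $2\nu$ is open, closed, irreducible or marked according as $\nu$ is.
The code tableaux are built from the doubles of the hives in Proposition \ref{p:Codes}, and
$I$ is a code interval if $S_I$ is a code tableau for $I$. An index $i$ is a join if $S_i$ is
row-open and all cells of $S_{[i,i+1]}$ outside $S_i$ lie in the first row, or if $S_i$ is
column-open and they all lie in the first two columns. Call $S$ $\alpha$-admissible if each
$S_i$ outside the code intervals has the form $U_{2\kappa}$, and (A2) and (A3) hold.

\begin{Theorem}
Let $\alpha$ be a composition of $n$ whose parts are all at least $K$, and let
$\lambda\vdash2n$. Then
$\langle r_\alpha[h_2],s_\lambda\rangle=\langle r_\alpha[e_2],s_{\lambda'}\rangle$ is the
number of $\alpha$-admissible standard tableaux of shape $\lambda$. Admissibility can be
decided in time polynomial in $n$.
\end{Theorem}

\begin{proof}
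The first equality follows by applying $\omega$. For the second, let a piece on $I$ be a single
Knuth class of shape $2\nu$ with $\nu\vdash n_I$. Replace $\dec$ by $\dec_2$, the greatest total
length of two disjoint strictly decreasing subsequences. This is the number of cells in the first
two columns of the insertion tableau \cite{Greene1974}. The proof of Theorem \ref{t:Rule} then
applies unchanged once we have the analogues of Lemmas \ref{l:Pieri} and \ref{l:Memory} for
$\dec_2$.

\medskip
\textbf{The analogue of Lemma \ref{l:Pieri}.}
Suppose $u$ has shape $2\kappa$, and a piece $w$ with $2m$ letters $\dec_2$-extends it. Then $w$
has shape $(2^m)$, and all new cells of $uw$ lie in the first two columns. Since
$\dec(uw)\leq\kappa'_1+m$, each of these columns gains $m$ cells. So the shape of $uw$ is $2\kappa$
with $m$ rows of length two appended. The new cells form a rectangle, so the corresponding
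Littlewood--Richardson coefficient is $1$. Hence every Knuth class of the larger shape has exactly
one such factorization \cite[\S5.1]{Fulton1997}.

\medskip
\textbf{The analogue of Lemma \ref{l:Memory}.}
In both places where the lemma is used, $u'$, $u''$ and $u'u''$ have doubled shapes, and
$\dec(u'u'')=\dec(u')+\dec(u'')$. Moreover, $u''$ has shape $2\kappa$ with $|\kappa|\geq K$ and
$b(\kappa)\leq D$. On doubled shapes $\dec_2=2\dec$, so one direction again follows from
subadditivity.

Suppose $w$ $\dec_2$-extends $u''$. Take an optimal pair of decreasing subsequences in $u'u''$, and
another in $u''w$. Each restricts to two disjoint longest decreasing subsequences of $u''$. Let the
level of a position of $u''$ be the greatest length of a decreasing subsequence of $u''$ that ends
there. Each pair occupies two positions on each of the $\kappa'_1\geq K-D$ levels, and omits at most
$2D$ positions of $u''$. Since $K-D>2D$, on some level the two pairs occupy the same positions. Follow
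the first pair up to that level and the second pair after it. This gives two disjoint decreasing
subsequences of $u'u''w$ of total length $\dec_2(u'u'')+|w|$.
\end{proof}

\section{Future Directions}
\label{s:Future}

The main problem is to remove the hypothesis on $\alpha$, and so obtain the full quasisymmetric
expansion of $s_\lambda*s_\mu$. We made no effort to minimize $K$. The present method cannot reach
$K=1$, because a block of size one or two has only lines for shapes. Compositions with all parts at
least two would be a natural next case.

Ribbons in which long rows alternate with long columns seem to need another idea. Blasiak's rule
handles one passage from a long row to a long column, and a general rule must handle many such passages
at once. Proposition \ref{p:NoLocalRule} shows that a rule valid for all skew shapes cannot do this by
inspecting two steps at a time.

Solomon's homomorphism exists for every finite Coxeter group. It would be interesting to extend Theorem
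\ref{t:Rule} to the descent algebras of types $B$ and $D$.

\end{document}
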